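\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title[An index formula in arbitrary corank]{An index formula for bundle homomorphisms with singularities of arbitrary corank, and its applications}
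\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\phi:TM^n\to\E$ be a homomorphism into a vector bundle of rank $n$ over a closed $n$-manifold. Saji, Umehara and Yamada expressed the Euler number of $\E$ in terms of the singular set of $\phi$ when $n$ is even and $\phi$ has only Morin singularities. For $n\ge4$ this assumption is not generic.

We define a local index for singular points of any corank and prove that the Euler number of $\E$ is its integral with respect to the Euler characteristic. The formula holds in every dimension, for all smooth $\phi$ outside a set of infinite codimension, and for all real analytic $\phi$ which annihilate the velocity of no regular curve. If such curves are allowed, no formula with local weights exists. For $n=4$ we determine all the weights of a generic homomorphism.
\end{abstract}
\maketitle

\section{Introduction}
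Let $M^n$ be a closed $n$-manifold and $\E$ a real vector bundle of rank $n$ on it. We fix an identification of the orientation bundles of $TM^n$ and $\E$ (for instance, both may be oriented), so that the Euler number $\chi_\E$ is an integer. A bundle homomorphism
\[
 \phi:TM^n\longrightarrow\E
\]
determines open sets $M^n_+$ and $M^n_-$, on which its determinant is positive and negative, respectively. For oriented $M^n$ with $n=2m$, Saji, Umehara and Yamada \cite{SUY} proved
\begin{equation}\label{eq:SUY}
 \chi_\E=\chi(M^n_+)-\chi(M^n_-)+\sum_{j=1}^m\bigl(\chi(\fA^+_{2j+1})-\chi(\fA^-_{2j+1})\bigr)
\end{equation}
when $\phi$ is a \emph{Morin homomorphism}, that is, when all its singular points are $A_k$-points. Here $\fA^\pm_k$ is the set of positive or negative $A_k$-points (see Section~\ref{sec:comp}).

An $A_k$-point has corank one, whereas for $n\ge4$ points of corank two occur stably. They may even be unavoidable: on an oriented $4$-manifold their algebraic number is $\pm(p_1(\E)-p_1(TM^4))[M^4]$ (cf.\ \cite{MP}), and there is no Morin homomorphism if this is not zero. Our aim is an index formula with no restriction on the corank.

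We call $\phi$ \emph{tame} if $M^n$ has a Whitney stratification such that $\phi$ is injective on the tangent spaces of the strata. Such a stratification is said to be \emph{adapted} to $\phi$. Near each point $p$ there is a continuous vector field $R$, tangent to the strata, with $R(x)=x-p+o(|x-p|)$. The section $\phi(R)$ has an isolated zero at $p$, and we define the \emph{local index} by
\[
 \deg_p\phi:=\ind_p\phi(R).
\]

\begin{theorem}\label{thm:main}
Let $\phi:TM^n\to\E$ be a continuous tame homomorphism. Then $\deg_p\phi$ depends only on the germ of $\phi$ at $p$, and not on the stratification. It has a constant value $\deg_S\phi$ on each stratum $S$ of an adapted stratification, and
\begin{equation}\label{eq:main}
 \chi_\E=\int_{M^n}\deg\phi\,d\chi:=\sum_S(\deg_S\phi)\,\chi_c(S),
\end{equation}
where $\chi_c$ is the Euler characteristic with compact supports.
\end{theorem}

There is also a version with boundary (Theorem~\ref{thm:boundary}). Morin homomorphisms are tame, and for them \eqref{eq:main} becomes \eqref{eq:SUY}. The next theorem shows how mild the new hypothesis is. A \emph{null curve} of $\phi$ is a regular $C^1$-curve $\gamma$ with $\phi(\dot\gamma)\equiv0$.

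\begin{theorem}\label{thm:generic}
Let $M^n$ and $\E$ be as above.
\begin{enumerate}
\item A real analytic homomorphism is tame if and only if it has no null curves.
\item There is an open dense set $\mathcal O$ of $C^\infty$-homomorphisms, all of them tame. For $\phi\in\mathcal O$, the index $\deg_p\phi$ is a semialgebraic function of the $(n^2+1)$-jet of $\phi$ at $p$. This function depends only on $n$ and has finitely many values.
\item The non-tame $C^\infty$-homomorphisms have infinite codimension. That is, for any manifold $P$, the smooth families $(\phi_t)_{t\in P}$ all of whose members are tame contain a residual set.
\end{enumerate}
\end{theorem}

Thus each dimension has one finite formula of the type \eqref{eq:SUY} which is valid for generic homomorphisms. For $n=4$ it reads
\begin{multline}\label{eq:four}
 \chi_\E=\chi(M^4_+)-\chi(M^4_-)+\chi(\fA_3^+)-\chi(\fA_3^-)\\
 +\#\fA_5^+-\#\fA_5^-+2\bigl(\#\fU^+-\#\fU^-\bigr),
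\end{multline}
where $\fU^\pm$ are sets of corank two points defined by an explicit sign condition (Corollary~\ref{cor:four}). We also compute the index of semi-quasihomogeneous analytic germs of any corank, although we have no closed algebraic expression for an arbitrary germ. The hypothesis of Theorem~\ref{thm:main} cannot be dropped: Example~\ref{ex:sharp} gives an analytic homomorphism, invertible outside a torus in $\C P^2$, for which no choice of local weights makes \eqref{eq:main} true.

When $\phi$ is the differential of a finite analytic map, $\deg_p\phi$ is the local degree of the map. Formulas of the type \eqref{eq:main} for maps were obtained by Nakai \cite{N} and Dutertre--Fukui \cite{DF} from Viro's integral calculus \cite{V}. That method integrates along the fibers of the map, which a bundle homomorphism does not have. On surfaces, Gauss--Bonnet type formulas are known with peaks \cite{SUY1}, with boundary \cite{DZ,H}, and for fronts with $D_4^-$-singularities \cite{S}.

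As in \cite{SUY}, we count the zeros of $\phi(X)$ for a suitable vector field $X$. Our vector fields are of the kind introduced by M.-H.~Schwartz \cite{Sch} (see also \cite{KT}), and the local index and Proposition~\ref{prop:prop} are modelled on the local Euler obstruction and the proportionality theorem of Brasselet--Schwartz \cite{BS}. The proof of Theorem~\ref{thm:indep} is suggested by Kashiwara's characteristic cycles \cite{KS}. That of Theorem~\ref{thm:generic} adapts Boardman's Jacobian extensions \cite{B} and Tougeron's argument for infinite codimension \cite{T}.

Section~\ref{sec:prelim} constructs vector fields tangent to a stratification, and Section~\ref{sec:index} establishes the properties of the local index. Theorems~\ref{thm:main} and~\ref{thm:generic} are proved in Sections~\ref{sec:proof} and~\ref{sec:generic}. In Section~\ref{sec:comp} we compute indices and derive \eqref{eq:SUY} and \eqref{eq:four}. Section~\ref{sec:appl} contains applications and the counterexample. One estimate is deferred to the appendix.

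\section{Preliminaries}\label{sec:prelim}
In Sections~\ref{sec:prelim}--\ref{sec:proof}, $M^n$ need not be compact. In local computations, the frame of $\E$ always has the orientation corresponding to that of the coordinates.

A \emph{stratification} is a filtration $M^n=F^n\supset\dots\supset F^0\supset F^{-1}=\emptyset$ by closed sets such that the $S^d:=F^d\setminus F^{d-1}$ are $d$-dimensional $C^\infty$-submanifolds (possibly empty) satisfying Whitney's conditions (a) and (b). The \emph{strata} are the connected components of the $S^d$. We use two standard facts (cf.\ \cite{GWPL}). Transversal preimages of stratifications are stratifications. By Thom's first isotopy lemma, a proper map to an interval which is a submersion on each stratum is a trivial fibration, compatibly with the strata.

Let $\T_x$ be the tangent space at $x$ of the stratum through $x$. A continuous vector field $X$ is \emph{stratified} if $X_x\in\T_x$ for all $x$. If the stratification is adapted to $\phi$, then $X$ and $\phi(X)$ have the same zeros.

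Condition (a) says that $x\mapsto\T_x$ is lower semi-continuous. By Michael's selection theorem \cite{Mi}, a stratified vector field given on a closed set therefore extends to a stratified vector field. Using a partition of unity, we obtain:
\begin{itemize}
\item[($*$)] If $Y$ is a continuous vector field on an open set with a Riemannian metric, and $\dist(Y_x,\T_x)<\epsilon(x)$ for a continuous function $\epsilon$, then there is a stratified vector field $X$ with $|X-Y|<\epsilon$.
\end{itemize}

\begin{lemma}\label{lem:frame}
Let $(u,v)\in\R^d\times\R^{n-d}$ be coordinates centered at $p$ in which the stratum $S$ through $p$ is $\{v=0\}$, and set $\rho:=|v|^2$. Near $p$ there are stratified vector fields $e_1,\dots,e_d,N$ such that
\begin{gather*}
 du_i(e_j)=\delta_{ij},\qquad e_j\rho=0,\qquad e_j=\partial/\partial u_j\ \text{ on }S,\\
 du_i(N)=0,\qquad N=(0,v)+o(|v|)\ \text{ uniformly},\qquad N\rho\ge\rho.
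\end{gather*}
\end{lemma}
\begin{proof}
Extend $\partial/\partial u_j|_S$ to stratified vector fields. Multiplying by the inverse of the matrix $(du_i(e_j))$, we may assume $du_i(e_j)=\delta_{ij}$. Condition (b) gives $\dist((0,v),\T_{(u,v)})=o(|v|)$ uniformly near $p$. By ($*$), there is a stratified field $N_0=(0,v)+o(|v|)$, vanishing on $S$. Then $N:=N_0-\sum du_j(N_0)e_j$ has the required properties near $p$. Finally, outside $S$ replace $e_j$ by $e_j-(e_j\rho/N\rho)N$. The correction is $O(|dv(e_j)|)$, which tends to zero along $S$, so the new field is continuous.
\end{proof}

\section{Radial vector fields and the local index}\label{sec:index}
We fix a stratification adapted to a continuous homomorphism $\phi$.

\begin{definition}
A stratified vector field $R$ is \emph{radial} at $p$ if $R(x)=x-p+o(|x-p|)$ in one, and hence every, coordinate system. We set $\deg_p\phi:=\ind_p\phi(R)$.
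\end{definition}

The field $\sum u_je_j+N$ from Lemma~\ref{lem:frame} is radial. Moreover,
\begin{equation}\label{eq:convex}
 \deg_p\phi=\ind_p\phi(X)\quad\text{if $X$ is stratified and $\inner{X}{x-p}>0$ for $x\ne p$},
\end{equation}
since the segment from $X$ to $R$ consists of such fields near $p$. In particular the choice of $R$ is irrelevant. At a regular point, $\deg_p\phi=\sgn\det\phi_p$.

\begin{proposition}\label{prop:const}
Let $\phi_t$ $(t\in I)$ be a continuous family of homomorphisms on $U$, where $I$ is an open interval. Suppose that $U\times I$ has a stratification, transversal to the slices $U\times\{t\}$, which induces on each slice a stratification adapted to $\phi_t$. Then $\deg_x\phi_t$ is constant on each stratum of $U\times I$. In particular, $\deg\phi$ is constant on the strata of $M^n$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:frame} to a stratum $S$ of $U\times I$, in coordinates with $u_d=t-t_0$. For $q\in S$, the field
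\[
 R_q:=\sum_{j<d}\bigl(u_j-u_j(q)\bigr)e_j+N
\]
is tangent to the slices. On the slice through $q$ it is radial at $q$, and has no other zero in a box independent of $q$. It depends continuously on $q$, so the index is locally constant on $S$. For the last assertion, take a constant family.
\end{proof}

\begin{proposition}\label{prop:prop}
In the situation of Lemma~\ref{lem:frame}, let $X$ be a stratified vector field such that $a:=X|_S$ has an isolated zero at $p$ and $X\rho>0$ outside $S$. Then
\[
 \ind_p\phi(X)=\ind_p(a)\,\deg_p\phi,
\]
where $\ind_p(a):=1$ if $d=0$.
\end{proposition}
\begin{proof}
The case $d=n$ is clear, so let $d<n$. The segment from $X$ to $X_a:=\sum a_j(u)e_j+N$ consists of fields satisfying the same hypotheses, so we may assume $X=X_a$. Complete $\phi(e_1),\dots,\phi(e_d)$ to a frame of $\E$. In this frame
\[
 \phi(X_a)=\bigl(a(u)+b(u,v),\ \nu(u,v)\bigr),\qquad\text{where }\phi(N)=(b,\nu).
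\]
Both $b$ and $\nu$ vanish for $v=0$. For $v\ne0$ we have $\nu\ne0$, because $e_1,\dots,e_d,N$ are then independent vectors of $\T_{(u,v)}$. Hence the homotopy $(a(u)+sb(u,v),\nu(su,v))$, $0\le s\le1$, vanishes only at the origin, and
\[
 \ind_p\phi(X_a)=\ind_p(a)\ind_0\nu(0,\cdot).
\]
The choice $a(u)=u$ shows that the last factor is $\deg_p\phi$.
\end{proof}

Two smooth stratifications need not have a common refinement, so the following assertion requires an argument.

\begin{theorem}\label{thm:indep}
The index $\deg_p\phi$ does not depend on the adapted stratification. Consequently it is an invariant of the germ of $\phi$ at $p$.
\end{theorem}
\begin{proof}
We regard $\phi$ as a matrix valued function on an open ball $U\subset\R^n$. Set $\Omega:=U\times\R^n$ and
\[
 \Phi:\Omega\to\Omega,\quad\Phi(x,\xi):=(x,{}^t\phi(x)\xi),\qquad
 \Lambda:=\{(x,\alpha)\in\Omega\,;\,\alpha\perp\T_x\}.
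\]
The set $\Lambda$ is closed by (a). A partition of unity gives a continuous map $V:\Omega\setminus\Lambda\to\R^n$ with $V(x,\alpha)\in\T_x$ and $\inner{\alpha}{V(x,\alpha)}>0$. Put
\[
 f(x,\alpha):=\phi(x)V(x,\alpha)\in\R^n\setminus\{0\}.
\]
By the homotopy used for \eqref{eq:convex}, $\deg_p\phi$ is the degree of $x\mapsto f(x,x-p)$ on a small sphere around $p$. Moreover
\begin{equation}\label{eq:dual}
 \inner{\xi}{f(\Phi(x,\xi))}>0\qquad\text{whenever }\Phi(x,\xi)\notin\Lambda .
\end{equation}

Define $\Lambda'$ and $f'$ from a second adapted stratification, and set $L:=\Lambda\cup\Lambda'$. We use rational cohomology, and write $H^i_K:=H^i(O,O\setminus K)$ when $K$ is closed in an open set $O\subset\Omega$. Let $\theta$ generate $\tilde H^{n-1}(\R^n\setminus\{0\})$, and consider
\[
 c:=f^*\theta-f'^*\theta\in\tilde H^{n-1}(\Omega\setminus L)\cong H^n_L .
\]
It suffices to prove $c=0$. By \eqref{eq:dual}, $f\circ\Phi$ and $f'\circ\Phi$ are homotopic on $\Omega\setminus\Phi^{-1}L$, so $\Phi^*c=0$. We shall show that $\Phi^*:H^n_L\to H^n_{\Phi^{-1}L}$ is injective.

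By Alexander duality, $H^i_K=0$ for $i<2n-\dim K$, where $\dim$ is the covering dimension. Over $S^d$, both $\Lambda$ and $\Phi^{-1}\Lambda$ are vector bundles of rank $n-d$; the latter is so because $\phi$ is injective on $\T_x$. Thus $L$ and $\Phi^{-1}L$ have dimension at most $n$. If $K$ is locally closed in one of them and $K_1$ is closed in $K$, we get an exact sequence
\[
 0\longrightarrow H^n_{K_1}\longrightarrow H^n_K\longrightarrow H^n_{K\setminus K_1}.
\]
It is therefore enough to exhaust $U$ by finitely many sets $Z$, each open in what remains, such that $\Phi^*$ is injective on $H^n_{L|Z}$. Here $L|Z$ is the part of $L$ over $Z$.

Take the sets $Y=S^d\cap S'^e$ in order of decreasing $d+e$. Suppose $d\le e$, the other case being symmetric, and let $Z$ be the interior of $Y$ in $S^d$. We remove first $Z$ and then $Y\setminus Z$.

Over $Z$ we have $\T_x\subset\T'_x$, so $L|Z$ is the conormal bundle of $Z$. In coordinates $(u,v)$ with $Z=\{v=0\}$, it is the zero set of the $n$ coordinate functions $v$ and $\inner{\alpha}{\partial/\partial u_j}$. Their pull-backs $v$ and $\inner{\xi}{\phi(\partial/\partial u_j)}$ are part of a topological coordinate system, since the vectors $\phi(\partial/\partial u_j)$ are independent. Thus $\Phi^*$ sends a local Thom class to a local Thom class. Every component of $L|Z$ contains a point $(x,0)=\Phi(x,0)$, so $\Phi^*$ is injective on $H^n_{L|Z}$ by the Thom isomorphism.

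The set $Y\setminus Z$ has no interior point in $S^d$. It has none in $S'^e$ either, for this would force $e=d$. Hence $L|(Y\setminus Z)$ is the union of two locally closed sets with empty interior in $n$-manifolds. Its dimension is less than $n$, and $H^n_{L|(Y\setminus Z)}=0$.
\end{proof}

\section{The proof of the index formula}\label{sec:proof}
By a \emph{domain} we mean a compact $n$-dimensional submanifold $D\subset M^n$ whose boundary is transversal to the strata. Along $\partial D$ there are stratified vector fields $X$ pointing strictly inward, and they form a convex set. So the sum of the indices of any extension of $\phi(X)|_{\partial D}$ to a section over $D$ with isolated zeros is a well-defined integer $I^{\rm in}(D)$. Outward fields define $I^{\rm out}(D)$ in the same way. Let $D^\circ$ be the interior of $D$.

\begin{theorem}\label{thm:boundary}
For every domain $D$,
\[
 I^{\rm in}(D)=\sum_S(\deg_S\phi)\,\chi_c(S\cap D^\circ),\qquad
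 I^{\rm out}(D)=\sum_S(\deg_S\phi)\,\chi_c(S\cap D).
\]
\end{theorem}

Taking $D=M^n$ and using the previous section, we obtain Theorem~\ref{thm:main}.

\begin{proof}
We prove the first formula, together with the finiteness of the Euler characteristics in it, by descending induction on the least $d$ such that $S^d$ meets $D$. If $d=n$, then $\phi$ is invertible on $D$ and this is the Poincar\'e--Hopf theorem. Let $d<n$.

The set $C:=S^d\cap D$ is a compact manifold with boundary $S^d\cap\partial D$. Choose a smooth vector field $a$ on $S^d$ near $C$, with finitely many zeros in $C$, which points strictly inward along $\partial C$. By the Poincar\'e--Hopf theorem, its indices on a component $C_0$ of $C$ add up to
\begin{equation}\label{eq:PH}
 (-1)^d\chi(C_0)=\chi_c(C_0\setminus\partial C_0).
\end{equation}
Let $h\ge0$ be a defining function of $\partial D$ in $D$. Let $\rho\ge0$ be a smooth function on $D$ which vanishes exactly on $C$ and, near $C$, is the squared fiber norm of a tubular neighborhood of $S^d$. Set $g:=h\rho$, so that $g^{-1}(0)=C\cup\partial D$.

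We claim that on a neighborhood of $g^{-1}(0)$ in $D$ there is a stratified vector field $X$ such that
\begin{enumerate}
\item[(i)] $X=a$ on $C$, and $X\rho>0$ near $C$ outside $C$;
\item[(ii)] $Xh>0$ on $\partial D$;
\item[(iii)] $Xg>0$ wherever $g>0$.
\end{enumerate}
Near $q\in C$, use Lemma~\ref{lem:frame} in coordinates with $\rho=|v|^2$, and set $X:=\sum a_j(u)e_j+\kappa N$ with a constant $\kappa>0$. Then (i) holds and
\[
 Xg=\rho\,Xh+\kappa h\,N\rho\ge\rho\,(Xh+\kappa h).
\]
The last factor equals $ah(q)+\kappa h(q)$ at $q$. This is positive if $q\in\partial D$, and it is positive for large $\kappa$ otherwise. So (ii) and (iii) hold near $q$. For $q\in\partial D\setminus C$, take any stratified field with $Xh(q)>0$. Then $Xg(q)>0$, and we use this field on a small neighborhood of $q$ whose closure misses $C$. The conditions are convex, so a finite partition of unity proves the claim.

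Choose $\epsilon>0$ so that $X$ is defined on $\{g\le2\epsilon\}$. By (iii), $D':=\{g\ge\epsilon\}$ is a domain, and $X$ points into it along $\partial D'$. It meets only strata of dimension greater than $d$. The zeros of $X$ in $\{g\le\epsilon\}$ are those of $a$. Proposition~\ref{prop:prop} and \eqref{eq:PH} give
\[
 I^{\rm in}(D)=I^{\rm in}(D')+\sum_{\dim S=d}(\deg_S\phi)\,\chi_c(S\cap D^\circ).
\]
If $\dim S>d$, the isotopy lemma shows that $S\cap\{0<g\le\epsilon\}$ is a product with $(0,\epsilon]$. Its compactly supported cohomology vanishes, so $H_c^*(S\cap D^\circ)\cong H_c^*(S\cap D'^\circ)$. The induction hypothesis for $D'$ now yields the first formula.

For the second, take a slightly larger domain $D_1$ with $D\subset D_1^\circ$, and set $D_2:=D_1\setminus D^\circ$. Then $I^{\rm out}(D)=I^{\rm in}(D_1)-I^{\rm in}(D_2)$ and $D=D_1^\circ\setminus D_2^\circ$.
\end{proof}

\begin{corollary}\label{cor:cone}
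Let $g\ge0$ be a smooth function near $p$ with $g^{-1}(0)=\{p\}$. If $X$ is stratified and $Xg>0$ on a punctured neighborhood of $p$, then $\ind_p\phi(X)=\deg_p\phi$.
\end{corollary}
\begin{proof}
Apply the second formula to a small domain $\{g\le\epsilon\}$. As above, $\{0<g\le\epsilon\}$ contributes zero.
\end{proof}

\section{Tameness of generic homomorphisms}\label{sec:generic}
\begin{proof}[Proof of Theorem~\ref{thm:generic} (1)]
Given a regular curve and a stratification, a stratum of the highest dimension met by the curve contains a subarc of it. So a tame homomorphism has no null curves.

Conversely, let $\phi$ be analytic without null curves, and let $S$ be a subanalytic analytic submanifold. The set of $x\in S$ at which $\phi|_{T_xS}$ is not injective is subanalytic. It has no interior in $S$: otherwise the kernels would form a non-zero subbundle over some open set, and this would have integral curves. So this set has smaller dimension than $S$. In the usual construction of a subanalytic Whitney stratification by descending induction (cf.\ \cite{Ve}), we add its closure to the next skeleton at each step. The result is adapted to $\phi$.
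\end{proof}

For the smooth case we stratify a jet space. Locally $\phi$ is given by $1$-forms $\omega_1,\dots,\omega_n$. At a point $x$, define finite sets of functions $G_j$ and integers $k_j$ as follows. Set $G_0:=\emptyset$. Let $\mathsf M_j$ be the matrix whose rows are $\omega_1,\dots,\omega_n$ and $dg$ $(g\in G_j)$, and let $k_j:=\dim\ker\mathsf M_j(x)$. Then $G_{j+1}$ consists of $G_j$ and the minors of $\mathsf M_j$ of size $n-k_j+1$.

All these functions vanish at $x$, and $k_0\ge k_1\ge\cdots$. Given $k_0,\dots,k_{j-1}$, the members of $G_j$ are universal polynomials in the derivatives of $\phi$ of order less than $j$. Modulo the ideal $(G_j)$, the module spanned by the rows of $\mathsf M_j$ depends only on $\phi$ and that ideal. By induction, the ideals and the $k_j$ are independent of the coordinates and the frame.

Set $r:=n^2$, and call $(k_0,\dots,k_r)$ the \emph{symbol} of $\phi$ at $x$. If it is constant along a submanifold $S$, then $G_r$ vanishes on $S$. Hence
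\begin{equation}\label{eq:inj}
 \phi|_{TS}\text{ is injective if the symbol is constant on $S$ and }k_r=0.
\end{equation}
Let $J^s$ be the space of $s$-jets at the origin of $n\times n$ matrix valued functions of $n$ variables, and $J^s_{\C}$ its complexification. The symbol divides $J^r_{\C}$ into finitely many constructible sets.

\begin{lemma}\label{lem:codim}
The set $\{k_r>0\}\subset J^r_{\C}$ has codimension greater than $n$.
\end{lemma}
\begin{proof}
Take a polynomial representative of a jet with $k_r>0$. Since $r=n^2$, we have $k_j=\dots=k_{j+n}=k>0$ for some $j$. Choose $n-k$ rows and $n-k+1$ columns of $\mathsf M_j$ forming a matrix of rank $n-k$ at $0$. Its signed maximal minors are the components of a vector field $\eta$ with $\eta(0)\ne0$. For $j\le i\le j+n$ and any row $\alpha$ of $\mathsf M_i$, the function $\alpha(\eta)$ is zero or, up to sign, a minor of $\mathsf M_i$ of size $n-k+1$. Therefore
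\[
 \eta^l\bigl(\omega_a(\eta)\bigr)\in\pm G_{j+l+1}\cup\{0\}\qquad(0\le l\le n),
\]
and these functions vanish at $0$. So the integral curve $\gamma$ of $\eta$ through $0$ satisfies $\phi(\dot\gamma)=O(t^{n+1})$.

Reparametrize $\gamma$ so that one coordinate equals $t$. Its $(n+1)$-jet then depends on $(n-1)(n+1)$ parameters. For each such jet, $\phi(\dot\gamma)=O(t^{n+1})$ imposes $n(n+1)$ independent linear conditions on $\phi$. Hence the codimension is at least $n+1$.
\end{proof}

Let $\W$ be the algebraic Whitney stratification of $J^r_{\C}$ obtained by descending induction as follows (cf.\ \cite{Ve}). The next skeleton is the Zariski closure of the set of points where the current one is not smooth of the current dimension, or the symbol is not locally constant on it, or Whitney's conditions fail. No choices are made, so the skeleta are invariant under complex conjugation and under changes of coordinates and frames. Their real points stratify $J^r$, and hence the jet bundle. We denote these stratifications also by $\W$.

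For $y\in J^{r+1}_{\C}$, let $\bar y\in J^r_{\C}$ be its truncation and $L_y:\C^n\to J^r_{\C}$ the linear map it determines. Thus the differential of $j^r\phi$ at $x$ is $L_y$ with $y=j^{r+1}\phi(x)$. Set
\[
 B:=\{y\in J^{r+1}_{\C}\,;\,L_y\text{ is not transversal to the stratum through }\bar y\}.
\]
This set is constructible, and closed by (a), so it is algebraic. On the open set where $j^{r+1}\phi\notin B$, the map $j^r\phi$ is transversal to $\W$ and meets only strata of codimension at most $n$. By Lemma~\ref{lem:codim} and \eqref{eq:inj}, \emph{the preimage of $\W$ is a stratification adapted to $\phi$ on this open set}.

\begin{proof}[Proof of Theorem~\ref{thm:generic} (2)]
Let $\mathcal O$ consist of those $\phi$ for which $j^{r+1}\phi$ misses $B$. It is open, and dense by Thom's transversality theorem. Its members are tame.

Let $W$ be a real stratum of $\W$, and consider a smooth path $\phi_t$ of germs at $0$ with $j^r\phi_t(0)\in W$ and $j^{r+1}\phi_t(0)\notin B$. Near $x=0$, the preimage of $\W$ under $(x,t)\mapsto j^r\phi_t(x)$ satisfies the hypothesis of Proposition~\ref{prop:const}, and the $t$-axis lies in one stratum. So $\deg_0\phi_t$ is constant. It follows that $\deg_0\phi$ depends only on the connected component of the manifold $\{y\in J^{r+1}\setminus B\,;\,\bar y\in W\}$ containing $j^{r+1}\phi(0)$. There are finitely many such components, and they are semialgebraic.
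\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic} (3)]
Let $b_1,\dots,b_\mu$ be real polynomials generating the ideal of $B$. For a germ $\phi$ at $0$, let $I_\phi$ be the ideal generated by the $b_i\circ j^{r+1}\phi$, and let $\fm$ be the maximal ideal. Define algebraic sets
\[
 Z_l:=\bigl\{j^{l+r+1}\phi(0)\,;\,\dim\C[[x]]/(I_\phi+\fm^{l+1})>l\bigr\}\subset J^{l+r+1}_{\C}.
\]
If the jet of $\phi$ is not in $Z_l$, then $\fm^i\subset I_\phi+\fm^{i+1}$ for some $i\le l$. By Nakayama's lemma $\fm^l\subset I_\phi$, both for formal series and for smooth germs. In particular $Z_{l+1}$ lies in the preimage of $Z_l$.

We claim that the codimension of $Z_l$ tends to infinity. Otherwise it is eventually a constant $c$, and each component of $Z_{l+1}$ of codimension $c$ is the preimage of a component of $Z_l$. As there are finitely many components, some component has its preimages contained in all later $Z_l$. So there is an $s$-jet, represented by a polynomial $z$, such that $I_\phi$ has infinite codimension for every $\phi$ with this jet.

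Let $q$ range over the complex polynomial matrices with terms of degrees $s+1,\dots,s+r+1$. For $x\ne0$ the map $q\mapsto j^rq(x)$ is onto, as one sees by multiplying $x_i^{s+1}$ by polynomials of degree at most $r$. By Sard's theorem, for some $q$ the map $j^r(z+q)$ is transversal to $\W$ on $\C^n\setminus\{0\}$. Then $I_{z+q}$ has no zero other than the origin, so it has finite codimension. This contradiction proves the claim.

Choose $l$ with $\operatorname{codim}Z_l>n+\dim P$, and cover $M^n$ by finitely many charts. By transversality, for a residual set of families, the jet of $\phi_t$ at $p$ lies outside $Z_l$ for all $t$ and $p$, in each chart. Then every member $\phi=\phi_t$ satisfies
\begin{equation}\label{eq:loj}
 \sum_i b_i\bigl(j^{r+1}\phi(x)\bigr)^2\ge c\,|x-p|^{2l}\qquad(c>0)
\end{equation}
near each point $p$. Hence $j^{r+1}\phi$ meets $B$ at only finitely many points. Take these as zero-dimensional strata, and stratify their complement by the preimage of $\W$. Whitney's conditions hold at the new strata by Lemma~\ref{lem:app}, so $\phi$ is tame.
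\end{proof}

\section{Computation of the index and the four dimensional case}\label{sec:comp}
We recall the definitions of \cite{SUY}. Let $\lambda:=\det\phi$, suppose $d\lambda\ne0$ on $\{\lambda=0\}$, and let $\eta$ be a local vector field spanning $\ker\phi$ along this set. A point $p$ is an \emph{$A_{k+1}$-point} if $\lambda,\eta\lambda,\dots,\eta^{k-1}\lambda$ vanish and have independent differentials at $p$, while $\eta^k\lambda(p)\ne0$. For even $k$, its sign is that of $\eta^k\lambda(p)$.

For a Morin homomorphism, the sets $\{\lambda=\dots=\eta^{k-1}\lambda=0\}$ form a flag of closed submanifolds \cite[Section 2]{SUY}, and hence a stratification. It is adapted, since $\eta$ is not tangent to the set of $A_{k+1}$-points.

\begin{proposition}\label{prop:morin}
At an $A_{k+1}$-point, $\deg_p\phi=0$ if $k$ is odd, and $\deg_p\phi=\sgn\eta^k\lambda(p)$ if $k$ is even.
\end{proposition}
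\begin{proof}
Take coordinates $(x,y)\in\R^{n-1}\times\R$ with $\eta=\partial/\partial y$. By the preparation theorem, $\lambda=\sigma\cdot(y^k+\sum_{i<k}a_i(x)y^i)$ with $\sgn\sigma=\sgn\eta^k\lambda(p)$. Translating $y$ by a function of $x$, we may assume $a_{k-1}=0$. By the independence condition, we may then assume $a_{i-1}=x_i$ for $1\le i<k$.

Write $\phi(\partial/\partial y)=\lambda\epsilon_n$ and $\epsilon_i:=\phi(\partial/\partial x_i)$. Then $\det(\epsilon_1,\dots,\epsilon_n)=1$, and $\phi=(dx,\lambda\,dy)$ in this frame. Put $w_i:=k+1-i$ for $i<k$, and $w_i:=1$ otherwise. The strata are invariant under scaling with these weights, so $X:=\sum w_ix_i\,\partial/\partial x_i+y\,\partial/\partial y$ is stratified. By \eqref{eq:convex}, $\deg_p\phi$ is the index of $(w_1x_1,\dots,w_{n-1}x_{n-1},\lambda y)$, which is that of $y\mapsto\sigma(p)y^{k+1}$.
\end{proof}

Since $\chi_c=\chi$ for even dimensional manifolds, \eqref{eq:SUY} follows from \eqref{eq:main}.

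Next, let $\phi$ be of class $C^1$ and of corank $k\ge1$ at $p$. Take coordinates $z=(x,y)\in\R^{n-k}\times\R^k$ centered at $p$ and a frame such that $\phi_p(\dot x,\dot y)=(\dot x,0)$. Define a quadratic map $Q_p:\R^k\to\R^k$ by
\[
 Q_p(y):=\text{the last $k$ components of }\ \frac{d}{dt}\Big|_{t=0}\phi_{(0,ty)}(0,y).
\]
It is a map from the kernel of $\phi_p$ to its cokernel.

\begin{proposition}\label{prop:quad}
If $\phi$ is tame and $Q_p^{-1}(0)=\{0\}$, then $\deg_p\phi=\ind_0Q_p$. For $k=2$, this is $\pm2$ if the Jacobian of $Q_p$ is a $\pm$-definite quadratic form, and is $0$ otherwise.
\end{proposition}
\begin{proof}
For a radial field $R$,
\[
 \phi(R)=\bigl(x+o(|z|),\ Q_p(y)+O(|x||z|)+o(|z|^2)\bigr).
\]
The segment from this map to $(x,Q_p(y))$ has the same form. Along a sequence of its zeros tending to $0$, we would have $x=o(|z|)$, then $Q_p(y)=o(|z|^2)$, and so $y=o(|z|)$. This is impossible, which proves the first assertion.

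Let $k=2$. The induced map of circles is even, and a non-zero quadratic form has at most four zeros on the circle. So its degree is $0$ or $\pm2$. If the Jacobian is definite, the map is a covering whose degree has the sign of the Jacobian. Conversely, if the degree is $\pm2$, every non-trivial linear combination of the components of $Q_p$ has exactly four zeros on the circle. It is then a non-degenerate form, so the Jacobian vanishes only at $0$.
\end{proof}

Let $\fU$ be the set of points of corank two, and $\fU^\pm\subset\fU$ the subset where the Jacobian of $Q_p$ is $\pm$-definite. For example, with $x,y\in\C$, the origin lies in $\fU^+$ for $\phi=(dx,\ y\,dy+x\,d\bar y)$, and such a point persists under perturbation.

\begin{corollary}\label{cor:four}
Let $n$ be even and $\phi\in\mathcal O$. Then \eqref{eq:SUY} holds after adding to its right-hand side the integral of $\deg\phi$ over the set of points of corank at least two. For $n=4$, formula \eqref{eq:four} holds for an open dense set of homomorphisms.
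\end{corollary}
\begin{proof}
Near a jet of corank one, take for $\eta$ a non-zero column of the adjugate matrix of $\phi$. The symbol begins with exactly $k$ ones if and only if $\lambda=\dots=\eta^{k-1}\lambda=0\ne\eta^k\lambda$. These $k$ equations are independent on the jet space, because $\eta^j\lambda$ depends only on the $j$-jet and is a non-constant affine function of its top order part. The submanifold they define is a union of strata of $\W$. So for $\phi\in\mathcal O$, every corank one point is an $A_{k+1}$-point for some $k$, and the sets in \eqref{eq:SUY} are unions of strata. Proposition~\ref{prop:morin} gives the first assertion.

Matrices of corank $k$ have codimension $k^2$. The $1$-jets of corank at least three, together with those of corank two for which $Q_p$ has a non-trivial zero, form a closed semialgebraic set of codimension at least five. For $n=4$, an open dense subset of $\mathcal O$ avoids this set. Then $\fU$ is finite and Proposition~\ref{prop:quad} applies.
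\end{proof}

We give two further rules for analytic germs.

\begin{proposition}\label{prop:analytic}
Let $\phi=(\omega_1,\dots,\omega_n)$ be an analytic germ at $p=0$ without null curves.
\begin{enumerate}
\item If $\phi=df$, then $\deg_p\phi$ is the local degree of $f$ at $p$.
\item Give $x_i$ and $dx_i$ positive integer weights $w_i$. Let $\omega_a^0$ be the part of $\omega_a$ of lowest weight $d_a$, and set $Y:=\sum w_ix_i\,\partial/\partial x_i$. If the polynomial map $\Pi:=(\omega^0_1(Y),\dots,\omega_n^0(Y))$ vanishes only at $0$, then $\deg_p\phi=\ind_0\Pi$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use a subanalytic adapted stratification and the curve selection lemma.

(1) The function $g:=|f-f(p)|^2$ has an isolated zero, since there are no null curves. It has no critical points on the strata in a punctured neighborhood of $p$, since it would vanish along an arc of such points issuing from $p$. So there is a stratified $X$ with $Xg>0$, that is, $\inner{df(X)}{f-f(p)}>0$. Apply Corollary~\ref{cor:cone}.

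(2) Set $w:=\prod w_i$, $g:=\sum x_i^{2w/w_i}$ and $\varrho:=g^{1/(2w)}$. We claim that $\dist(Y_x,\T_x)\to0$ as $x\to0$, for the metric $\sum\varrho^{-2w_i}dx_i^2$. If not, the distance is bounded below along an analytic arc $x(s)$ tending to $0$ in one stratum. Let $\kappa$ be the order of $\varrho(x(s))$. Each $x_i(s)$ has order at least $\kappa w_i$, so $s\dot x_i/\kappa-w_ix_i=o(\varrho^{w_i})$. This is a contradiction, because $\dot x\in\T_x$.

By ($*$), there is a stratified $X$ with components $w_ix_i+o(\varrho^{w_i})$. Then $Xg=2wg+o(g)$ and $\omega_a(X)=\Pi_a+o(\varrho^{d_a})$, while $\max_a|\Pi_a|/\varrho^{d_a}$ is bounded below. Hence $\phi(X)$ is homotopic to $\Pi$ near $0$, and Corollary~\ref{cor:cone} applies.
\end{proof}

\section{Applications}\label{sec:appl}
For a finite-to-one analytic map $f:M^n\to N^n$ of closed connected oriented manifolds, Theorem~\ref{thm:main} and Proposition~\ref{prop:analytic} give $\deg(f)\chi(N^n)=\int\deg_pf\,d\chi$, the formula of Viro's calculus (cf.\ \cite{N,DF}). The next statement extends the formula of \cite[Section 6]{SUY} for fronts with $A_k$-singularities to analytic fronts with arbitrary finite singularities.

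\begin{corollary}
Let $M^{2m}$ be closed and oriented, and let $f:M^{2m}\to\R^{2m+1}$ be a finite-to-one analytic map with an analytic unit normal field $\nu$. Let $\delta(p)$ be the local degree at $p$ of the orthogonal projection of $f$ to $\nu(p)^\perp$, oriented by $\nu(p)$. Then
\[
 2\deg(\nu)=\int_{M^{2m}}\delta\,d\chi .
\]
\end{corollary}
\begin{proof}
The homomorphism $df:TM^{2m}\to\nu^*TS^{2m}$ has no null curves, and its target has Euler number $2\deg(\nu)$. Near $p$, the projection $\nu(x)^\perp\to\nu(p)^\perp$ is an orientation preserving isomorphism. It identifies $df$ with the differential of the projected map, so Proposition~\ref{prop:analytic} applies.
\end{proof}

For $\E=TM^n$, formula \eqref{eq:main} says that $\int(1-\deg\phi)\,d\chi=0$ for every tame $(1,1)$-tensor. In dimension four this takes the following form.

\begin{corollary}
A generic $(1,1)$-tensor on a closed $4$-manifold satisfies
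\[
 2\chi(M^4_-)+\#\fU=\chi(\fA_3^+)-\chi(\fA_3^-)+\#\fA_5^+-\#\fA_5^-+2(\#\fU^+-\#\fU^-).
\]
\end{corollary}
\begin{proof}
The singular set $\Sigma$ is a $3$-manifold outside $\fU$. Near a point of $\fU$ it looks like the set of singular $2\times2$ matrices, which is a cone over a torus. Hence $\chi(\Sigma)=\#\fU$. Now substitute $\chi_\E=\chi(M^4_+)+\chi(M^4_-)+\chi(\Sigma)$ in \eqref{eq:four}.
\end{proof}

We close by showing that null curves cannot be allowed, however the weights are defined.

\begin{example}\label{ex:sharp}
Let $C$ be a smooth cubic in $M^4=\C P^2$. The holomorphic $1$-forms whose pull-back to $C$ vanishes form a locally free sheaf $\E^*$. In coordinates $(z,w)$ with $C=\{z=0\}$, it has the basis $dz$, $z\,dw$. The dual of its inclusion in $\Omega^1$ is an analytic homomorphism $\phi:TM^4\to\E$, locally given by $(dz,z\,dw)$. It is an orientation preserving isomorphism outside $C$, and its germs at the points of $C$ are all isomorphic. Every regular curve in $C$ is a null curve.

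We have $\E=T(-\log C)\otimes\mathcal O(C)$. The first factor has $c_1=0$ and $c_2=\chi(M^4)-\chi(C)=3$, so $\chi_\E=3+C\cdot C=12$.

Suppose that real weights, depending only on the isomorphism class of the germ, made \eqref{eq:main} true for both $\phi$ and the identity of $TM^4$. The identity forces the weight of a positive regular point to be $1$. Since $\chi(C)=0$, the formula for $\phi$ would give $\chi_\E=\chi_c(M^4\setminus C)=3$, a contradiction.
\end{example}

\appendix
\section{Whitney's condition at an isolated non-transversal point}
We keep the notation of Section~\ref{sec:generic}, with real jets. Let $T_{\bar y}$ be the tangent space of the stratum of $\W$ through $\bar y$, and set $\T(y):=L_y^{-1}(T_{\bar y})$. If $y=j^{r+1}\phi(x)\notin B$, this is the space $\T_x$ for the preimage of $\W$.

\begin{lemma}\label{lem:app}
If a smooth germ $\phi$ satisfies \eqref{eq:loj} at $p=0$, then $\dist(x,\T_x)=o(|x|)$. Thus no zero-dimensional strata accumulate at $0$, and Whitney's conditions hold over $\{0\}$.
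\end{lemma}
\begin{proof}
Let $\tau(y)$ be the minimum of $1$ and the numbers $|{}^tL_y\nu|$, for unit vectors $\nu\perp T_{\bar y}$. This function is semialgebraic, lower semi-continuous by (a), and positive outside $B$. It satisfies
\begin{equation}\label{eq:tau}
 \tau(y)\dist(\xi,\T(y))\le\dist(L_y\xi,T_{\bar y})\qquad(\xi\in\R^n).
\end{equation}
On a closed ball around $j^{r+1}\phi(0)$, the infimum of $\tau$ over $\{\sum b_i^2\ge s\}$ is a positive semialgebraic function of small $s>0$. It is therefore bounded below by a power of $s$. By \eqref{eq:loj}, there is a positive integer $a$ with $\tau(j^{r+1}\phi(x))\ge|x|^a$ for small $x\ne0$.

Let $z$ be the Taylor polynomial of $\phi$ of degree $a+r+3$. If the lemma fails, then for some $\delta>0$ the point $(0,j^{r+1}z(0))$ is in the closure of the semialgebraic set of pairs $(x,y)$ with $x\ne0$ and
\[
 |y-j^{r+1}z(x)|\le|x|^{a+2},\qquad\tau(y)\ge|x|^a,\qquad\dist(x,\T(y))\ge\delta|x|.
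\]
The curve selection lemma gives an analytic arc $(x(s),y(s))$ tending to this point, which lies in the set for $s>0$ and has $\bar y(s)$ in a single stratum. Comparing orders in $s$, we see that the derivative of $y-j^{r+1}z(x)$ is $O(|x|^{a+1}|\dot x|)$. Hence
\[
 T_{\bar y}\ni\frac{d\bar y}{ds}=L_y\dot x+O(|x|^{a+1}|\dot x|).
\]
By \eqref{eq:tau}, $\dist(\dot x,\T(y))=O(|x||\dot x|)$. But $\dot x/|\dot x|-x/|x|\to0$ along an analytic arc, and this contradicts $\dist(x,\T(y))\ge\delta|x|$.
\end{proof}

\end{document}
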